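\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\begin{document}

\title{Proof of spontaneous superflows of repulsively bound fermion pairs
in a triangular optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that repulsively bound fermion pairs in the triangular extended
Hubbard model carry spontaneous circulating currents. The result holds in
the thermodynamic limit, at zero and low positive temperature, for
nearest-neighbor repulsions in a window above an explicit threshold. At
pair filling $\nu$ the bond current is
$4\sqrt3\,\nu(1-\nu)t_\uparrow t_\downarrow/U$, up to a small relative
error. Its magnitude and direction persist under the full Hubbard dynamics
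for a time exponential in $U/t$. The main step is a proof of chiral
long-range order in the spin-$1/2$ triangular XXZ antiferromagnet for an
open interval of anisotropies. This order is stable against weak
short-range perturbations that are real in the occupation basis.
\end{abstract}
\maketitle

\section{Introduction}

Two atoms on one site of an optical lattice can be bound by a strong
repulsion $U$, because a narrow band cannot absorb the energy released when
they separate \cite{Winkler}. Fermionic pairs of this kind are long lived
and may form a metastable superfluid \cite{Rosch}. Their hopping amplitude
is positive, so their motion on a triangular lattice is frustrated. Yang
and Feng \cite{YF} proposed that a nearest-neighbor (NN) repulsion then
produces a vortex--antivortex pattern of spontaneous superflows. They
truncated the Hamiltonian at second order, treated the pseudospins
classically and assumed $120^\circ$ order. Li \emph{et al.} \cite{Li} later
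found this chiral state in photodoped Mott insulators, using dynamical
mean-field theory and exact diagonalization.

The second-order model is the spin-$1/2$ XXZ antiferromagnet. At the single
anisotropy $\Delta=-1/2$ it has exact chiral product ground states
\cite{Momoi,Changlani,Li}. That point lies on the boundary of phase
separation, and currentless ferromagnetic states are ground states there
too. For $\Delta>-1/2$ the evidence for order comes from spin waves and
numerics \cite{Momoi,Sellmann,Pal,Cho}, and we know of no earlier proof.
Reflection positivity gives order on the square lattice \cite{KLS}, but its
standard quantum version does not apply to the triangular lattice. The
recent quantum Peierls theorem of Yin and Lucas \cite{YinLucas} concerns
perturbations of commuting Hamiltonians. The rigorous analysis of chirality
walls in Ref.~\cite{Bach} is classical.

Here we prove that the superflows exist in the Hubbard model itself, with
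no truncation and no assumed order. We also show that they survive at
positive temperature, and we bound their lifetime from below.

Several tools are adapted from earlier work: the prethermal transformation
of Ref.~\cite{ADHH}, coarse-grained contours as in Kac models
\cite{Presutti}, the Modica--Mortola wall estimate \cite{Modica}, the
averaged projection of Ref.~\cite{HKL}, and exponential localization in a
Peierls argument \cite{FL,YinLucas}. The two new ingredients are a
comparison of the frustrated model with three ferromagnets, and an
operation that removes a chirality wall from an arbitrary quantum state.

Section II derives the effective Hamiltonian and states the results.
Section III controls the quantum fluctuations of block spins. Section IV
proves the order and the persistence of the currents. Section V contains a
summary.

\section{Effective Hamiltonian}

Let $\Lambda$ be a periodic triangular lattice of $N$ sites
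$x=x_1\mathbf e_1+x_2\mathbf e_2$, with $\mathbf e_1,\mathbf e_2$ at
$60^\circ$ and both side lengths equal to the same multiple of three.
Distances are graph distances. The three sublattices are labeled by
$a(x)=x_1-x_2 \bmod 3$. We orient each bond $b=(x,y)$ from sublattice $a$
to $a+1$, so that up and down triangles are circled in opposite senses. The
Hamiltonian is
\begin{equation}
\hat H=\sum_bT_b+UN_d+V\sum_{\av{xy}}n_xn_y,\qquad
T_b=-\sum_\sigma t_\sigma(f^\dagger_{x\sigma}f_{y\sigma}+{\rm h.c.}),
\end{equation}
where $N_d=\sum_xn_{x\uparrow}n_{x\downarrow}$ and $t_\sigma>0$. The atomic
current on a bond is $I_b=i[T_b,n_y]$. The order parameter of the
vortex--antivortex pattern is $\bar I=(3N)^{-1}\sum_bI_b$. We write
\begin{equation}
t=\sqrt{t_\uparrow t_\downarrow},\qquad J=\frac{t^2}{U},\qquad
V=V_c+\epsilon J,\qquad
V_c=\frac{t_\uparrow^2+t_\downarrow^2-t_\uparrow t_\downarrow}{2U},
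\end{equation}
with $|\epsilon|\le1$. We fix $t_\uparrow/t_\downarrow$ and a pair filling
$\nu\in(0,1)$, and put $z_0=2\nu-1$. Positive constants $C,c$ depend only
on these two fixed numbers and may change from line to line.

\subsection{Elimination of pair breaking}

We follow Ref.~\cite{ADHH}, keeping track of the properties needed later. A
\emph{potential} is a sum $Z=\sum_XZ_X$ of even operators on connected sets
$X$, with norm
$\|Z\|_\gamma=\max_x\sum_{X\ni x}e^{\gamma|X|}\|Z_X\|$. Only overlapping
terms fail to commute, so
$\|[S,Z]\|_{\gamma-\alpha}\le4\|S\|_\gamma\|Z\|_\gamma/(e\alpha)$. Using
this $k$ times with loss $\alpha/k$ gives
\begin{equation}
\|{\rm ad}_S^kZ\|_{\gamma-\alpha}/k!\le
(4\|S\|_\gamma/\alpha)^k\|Z\|_\gamma .\label{ad}
\end{equation}

Suppose the Hamiltonian is $UN_d+Z+R$, where each term of $Z$ commutes with
$N_d$. Let $R(\phi)=e^{i\phi N_d}Re^{-i\phi N_d}$, let $\bar R$ be its mean
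over $\phi$, and set
$S=\frac{i}{2\pi U}\int_0^{2\pi}(\phi-\pi)R(\phi)\,d\phi$, term by term.
Then $[S,UN_d]=\bar R-R$. Conjugation by $e^S$ replaces $Z$ by $Z+\bar R$
and $R$ by
\begin{equation}
R'=\sum_{k\ge1}{\rm ad}_S^k\Big[\frac{Z+R}{k!}+\frac{\bar R-R}{(k+1)!}\Big],
\qquad
\|R'\|_{\gamma-\alpha}\le
\frac{C\|R\|_\gamma(\|Z\|_\gamma+\|R\|_\gamma)}{U\alpha},
\end{equation}
provided $8\|S\|_\gamma\le\alpha$.

Start at $\gamma=5$, with $Z$ the NN repulsion and $R=T_++T_0+T_-$ the
hopping, split according to the change in $N_d$. The first generator is
$S_0=(T_+-T_-)/U$. Two steps with $\alpha=1$ give $\|R\|_3\le Ct^3/U^2$.
Then take $k_*=\lfloor cU/t\rfloor$ steps with $\alpha=1/k_*$, each of which
at least halves the bound on $R$. The product $Y=\cdots e^{S_1}e^{S_0}$
satisfies
\begin{gather}
Y\hat HY^\dagger=UN_d+Z+R,\qquad \|R\|_2\le te^{-cU/t},\label{normal}\\
Z=V\sum_{\av{xy}}n_xn_y+T_0+[T_+,T_-]/U+Z',\qquad \|Z'\|_2\le Ct^3/U^2 .
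\end{gather}
Each term of $Z'$ is real and conserves both $N_d$ and the atom number.
Also $\|S_k\|_2\le C2^{-k}t^2/U^2$ for $k\ge1$. Applying (\ref{ad}) with
losses proportional to $(k+1)^{-2}$ gives, for any potential $O$,
\begin{equation}
\|YOY^\dagger\|_1+\|Y^\dagger OY\|_1\le C\|O\|_2,\qquad
\|YOY^\dagger-O-[S_0,O]\|_1\le C\frac{t^2}{U^2}\|O\|_2 .\label{dress}
\end{equation}

\subsection{Pseudospin model and results}

Let $\cP$ project on the paired subspace, where no site is singly occupied.
It commutes with $Z$. On this subspace
$\sigma_x^+=f^\dagger_{x\uparrow}f^\dagger_{x\downarrow}$ and
$\sigma^3_x=n_x-1$ define Pauli matrices. Here $T_0$ and $T_+$ vanish, and
$T_+T_-/U$ contributes
\begin{equation}
J(\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y)
+\frac{t_\uparrow^2+t_\downarrow^2}{2U}(1-\sigma^3_x\sigma^3_y)
\label{second}
\end{equation}
on each bond. These coefficients agree with Ref.~\cite{Li} for equal
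hoppings, and are half of those printed in Ref.~\cite{YF}. Up to a constant
and a multiple of the conserved atom number, $UN_d+Z$ therefore acts as
$JH$, where
\begin{equation}
H=\sum_{\av{xy}}\Big[\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y
+\tfrac12(1-\sigma^3_x\sigma^3_y)
+\epsilon(\sigma^3_x-z_0)(\sigma^3_y-z_0)\Big]+\Phi \label{H}
\end{equation}
and $\|\Phi\|_1\le Ct/U$. For $\Phi=0$ this is the XXZ antiferromagnet with
$\Delta=-1/2+\epsilon$ in a field. Define
\begin{equation}
j_b=\sigma^1_x\sigma^2_y-\sigma^2_x\sigma^1_y,\qquad
j_0=2\sqrt3\,\nu(1-\nu).
\end{equation}

\medskip\noindent\textbf{Theorem 1 (chiral order).} \emph{There is
$\epsilon_0(\nu)>0$ with the following property. Let
$0<\epsilon\le\epsilon_0$. Let $\Phi$ be any spin potential whose terms are
real symmetric matrices in the $\sigma^3$ basis, with
$\|\Phi\|_1\le\epsilon^{3/2}$. For all $N\ge N_0(\epsilon,\nu)$, every
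ground state of (\ref{H}), and every Gibbs state with
$\beta\ge\epsilon^{-3/2}$, satisfies}
\begin{equation}
\frac1{(3N)^2}\sum_{b,b'}\big|\av{j_bj_{b'}}-j_0^2\big|
+\frac1N\sum_x\big|\av{\sigma_x^3}-z_0\big|\le C\epsilon^{1/32}.
\end{equation}

For the Hubbard model, let $\rho_\beta$ be the Gibbs state of (\ref{H}) on
the paired subspace. The metastable state of the atoms is the dressed state
$Y^\dagger\rho_\beta Y$.

\medskip\noindent\textbf{Theorem 2 (persistent superflow).} \emph{Let
$C(t/U)^{2/3}\le\epsilon\le\epsilon_0$ and
$\epsilon^{-3/2}\le\beta\le\infty$. In the state $Y^\dagger\rho_\beta Y$
the pair filling is $\nu+O(\epsilon^{1/32})$ for large $N$, and}
\begin{gather}
\limsup_{N\to\infty}\Big|\av{\bar I^2}^{1/2}-4\sqrt3\,\nu(1-\nu)J\Big|
\le C\epsilon^{1/32}J,\label{size}\\
\limsup_{N\to\infty}\av{(\bar I(\tau)-\bar I)^2}^{1/2}\le Je^{-cU/t}
\qquad\text{for }|\tau|\le t^{-1}e^{cU/t},\label{life}
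\end{gather}
\emph{where $\bar I(\tau)=e^{i\hat H\tau}\bar Ie^{-i\hat H\tau}$.}
\medskip

Time reversal forces $\av{\bar I}=0$ in this state. Equation (\ref{size})
expresses long-range order of the currents, and (\ref{life}) says that
their direction is remembered.

\section{Block spins in a triangular lattice}

We take $K=\epsilon^{-1/32}$ large and use the scales
\begin{equation}
\ell_0=K^8,\quad \ell=K^{12},\quad \xi=\epsilon^{-1/2}=K^{16},\quad
w=K^{28},\quad L=K^{29},\quad \delta=\epsilon^{3/2}=\ell^{-4}.
\end{equation}
A chirality wall of length $w$ will cost an energy of order at least
$w/\xi=K^{12}$. Quantum fluctuations in an area $L^2$ will gain at most
$CK\delta L^2=CK^{11}$. The proof rests on this difference.

All estimates in this section hold in an \emph{arbitrary} state $\rho$. We
write $\|O\|_\rho=\av{O^\dagger O}^{1/2}$, and $B^r$ for the
$r$-neighborhood of a set $B$.

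\subsection{The solvable point}

For a triangle $\triangle$, let $P_\triangle$ project on its two states of
total spin $3/2$ with $S^z=\pm1/2$. Let $G_\triangle$ be the sum of
$(\sigma^3_x-z_0)(\sigma^3_y-z_0)$ over its three bonds. Diagonalizing one
triangle gives \cite{Changlani}
\begin{equation}
H=\sum_\triangle h_\triangle+\Phi,\qquad
h_\triangle=3P_\triangle+\tfrac\epsilon2G_\triangle .\label{tri}
\end{equation}
Let $Q_{ij}=(1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)/4$ be the
singlet projector, with $Q_{ii}=0$. The operator $1-2Q_{ij}$ swaps two
spins. The first lemma says that $\sum P_\triangle$ dominates a Heisenberg
ferromagnet on each sublattice.

\medskip\noindent\textbf{Lemma 1.} \emph{Let site $0$ have neighbors
$1,\dots,6$ in cyclic order. Then
$Q_{13}\le C(P_{012}+P_{023}+P_{045}+P_{056})$.}

\smallskip\noindent\emph{Proof.} The space is finite dimensional, so it
suffices to show that $Q_{13}\psi=0$ if the four projectors annihilate
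$\psi$. Let $\psi_k(s_1,s_3)$ be the sum of the amplitudes with $k$ up
spins on sites $0,2$ and occupations $s_1,s_3$ on sites $1,3$. The first
two projectors give, for $k=1,2$,
\[
\psi_k(0,s)+\psi_{k-1}(1,s)=0=\psi_k(s,0)+\psi_{k-1}(s,1).
\]
Hence $\psi_k(0,1)=\psi_k(1,0)$ for $k=0,1,2$. Thus $\varphi=Q_{13}\psi$ is
a singlet on sites $0,2$.

Next, $P_{045}$ commutes with $Q_{13}$ and so annihilates $\varphi$. Since
spin $0$ is maximally entangled with spin $2$, this constraint holds for
both values of spin $0$ separately. It then excludes all three triplets on
sites $4,5$. In the same way $\varphi$ is a singlet on sites $5,6$. Three
spins $1/2$ have no totally antisymmetric state, so $\varphi=0$.
$\square$\medskip

Define
\begin{equation}
e(x)=\sum_{\triangle\ni x}\av{P_\triangle},\qquad
q_r(x)=r^{-2}\sum_{|y-x|\le1}\ \sum_{\substack{|i-y|\le3r\\a(i)=a(y)}}
\av{Q_{yi}},\qquad
g=\delta+e+\frac{q_\ell}{\ell^2}+\frac{q_{\ell_0}}{\ell_0^2}.
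\end{equation}
The swap of $y$ and $i$ is a product of swaps along a sublattice path, each
used at most twice. For unitaries,
$\|1-O_1O_2\|_\rho\le\|1-O_1\|_\rho+\|1-O_2\|_\rho$. So $\av{Q_{yi}}$ is at
most $Cr$ times the sum of $\av Q$ along the path. Summing over translates
of the path and using Lemma 1 gives
\begin{equation}
\sum_Bg\le C\sum_{B^{C\ell}}(e+\delta).\label{gsum}
\end{equation}

We also need the classical zero-energy states. Let $v=(v_0,v_1,v_2)$ be a
triple of unit vectors, one per sublattice, and let $P(v)$ be the
expectation of $P_\triangle$ in the corresponding product state. Define two
spheres in $\mathbb R^9$,
\begin{equation}
\cM_\pm=\{v:\ v_a^1+iv_a^2=\omega^{\pm a}\psi,\ v_a^3=z,\
|\psi|^2+z^2=1\},\qquad\omega=e^{2\pi i/3}.
\end{equation}
They meet at the poles. Let $\cM$ be their union, and let
$\cC_\pm\subset\cM_\pm$ be the disjoint circles $z=z_0$. For any
$m\in\mathbb R^9$ put $z(m)=\frac13\sum_am_a^3$ and
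$\psi_\pm(m)=\frac13\sum_a\omega^{\mp a}(m_a^1+im_a^2)$. For unit triples
and $0<\kappa\le1$,
\begin{equation}
\dist(v,\cM)^2\le C\big[\kappa^{-1}P(v)+\kappa(z(v)-z_0)^2\big].
\label{classical}
\end{equation}

To prove this, multiply the three spinors as linear forms in two variables.
Then $3P(v)$ is the sum of the squared moduli of the two mixed coefficients
of the resulting cubic. It vanishes exactly on $\cM$. By compactness and
symmetry it suffices to work near the northern half of $\cM$. Write the
stereographic coordinates as
$\zeta_0+\omega^a\zeta_++\omega^{-a}\zeta_-$. The two coefficients are
proportional to $\zeta_0$ and $\zeta_0^2-\zeta_+\zeta_-$, so
\[
P\asymp|\zeta_0|^2+|\zeta_+\zeta_-|^2,\qquad
\dist(v,\cM)^2\asymp|\zeta_0|^2+\min_\pm|\zeta_\pm|^2 .
\]
Away from the pole this gives $\dist^2\le CP$. Near the pole it gives
$\dist^2\le C\sqrt P\le C(P/\kappa+\kappa)$, and there $|z-z_0|\ge c$. This
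proves (\ref{classical}).

\subsection{Commuting block spins}

Assign to site $i$ the axis $\alpha(i)\in\{1,2,3\}$ with
$\alpha(i)\equiv i_1 \pmod 3$. The operators $s_i=\sigma_i^{\alpha(i)}$
commute, and their joint eigenvalues $s$ label a basis. The pairs
$(a,\alpha)$ divide the sites into nine classes.

Call a set $A$ \emph{thick at} $x$ if it contains $c\ell^2$ sites of each
class within distance $\ell/2$ of $x$. Define $m^A(x)\in[-1,1]^9$ by letting
its $(a,\alpha)$ component be the mean of $s_i$ over the sites of that class
in $A$, with weights proportional to $(1-|i-x|/\ell)_+$. Write
$m=m^\Lambda$ and
\begin{equation}
u(x)=\av{(z(m(x))-z_0)^2},\qquad
\cE(B)=\sum_{x\in B}[e(x)+\epsilon u(x)+\delta].
\end{equation}

\noindent\textbf{Lemma 2.} \emph{Let $\mu,\mu'$ be probability vectors on
one sublattice. Then}
\[
\Big\|\sum_i(\mu_i-\mu'_i)\sigma_i^\alpha\Big\|_\rho^2\le
C\Big[\sum_{ij}\mu_i\mu'_j\av{Q_{ij}}+\max_i(\mu_i+\mu_i')\Big].
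\]
\emph{Proof.} The difference $\sigma_i^\alpha-\sigma_j^\alpha$ anticommutes
with the swap. The operator on the left is therefore $O+O^\dagger$, with
$O=\sum\mu_i\mu'_j(\sigma_i^\alpha-\sigma_j^\alpha)Q_{ij}$. By convexity,
$\|O\|_\rho^2\le4\sum\mu_i\mu_j'\av{Q_{ij}}$. Moreover
$\|O^\dagger\|_\rho^2=\|O\|_\rho^2+\av{[O,O^\dagger]}$. Only overlapping
pairs contribute to the commutator, so its norm is at most
$C\max_i(\mu_i+\mu'_i)$. $\square$\medskip

Suppose $\mu$ and $\mu'$ lie within distances $2r$ and $2r'$ of $x$, with
weights $O(r^{-2})$ and $O(r'^{-2})$. Routing each swap through a site at or
next to $x$ bounds the right side by
$C[q_r(x)+q_{r'}(x)+r^{-2}+r'^{-2}]$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $A$ be thick at $x$, and write
$g=g(x)$, $u=u(x)$. Then}
\begin{align}
\av{|m^A(x)-m(x)|^2}&\le C\ell^2g,\label{a1}\\
\av{|m^A(x)-m^A(x')|^2}&\le Cg
 &&(|x'-x|=1,\ A\text{ thick at }x'),\label{a2}\\
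\av{(\boldsymbol\sigma_y\cdot m^A_{a(y)}(x)-1)^2}&\le C\ell^2g
 &&(y\notin A,\ |y-x|\le1),\label{b}\\
\av{\dist(m(x),\cM)^2}&\le C(\ell^2g/\kappa+\kappa u)
 &&(0<\kappa\le1),\label{c}\\
\epsilon\av{G_\triangle}&\ge\epsilon u-Cg/K-CK\delta
 &&(\triangle\ni x).\label{d}
\end{align}
\emph{Proof.} Equation (\ref{a1}) follows directly from Lemma 2.

For (\ref{a2}), the weights $\mu,\mu'$ at $x,x'$ differ by $O(\ell^{-3})$.
Let $\mu''$ be uniform on the sublattice sites within $2\ell$ of $x$. Apply
Lemma 2 to $\mu''+c\ell(\mu-\mu')$ and $\mu''$, and divide by $\ell^2$.

For (\ref{b}), let $\mathbf M$ be the mean of $\boldsymbol\sigma_i$ over the
sites $i\ne y$ of the sublattice of $y$ within $\ell$ of $x$. Since
$\boldsymbol\sigma_y\cdot\boldsymbol\sigma_i-1=-4Q_{yi}$, we have
$\|\boldsymbol\sigma_y\cdot\mathbf M-1\|_\rho^2\le Cq_\ell$. Lemma 2 lets us
replace $\mathbf M$ by $m^A_{a(y)}$, one component at a time.

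For (\ref{c}), take $\triangle\ni x$ and $A=\Lambda\setminus\triangle$. Put
$v_a=m_a^A/|m_a^A|$, chosen arbitrarily if $m^A_a=0$. The squared operator
in (\ref{b}) has eigenvalues $(1\mp|m_a^A|)^2$. It dominates both
$|v_a-m_a^A|^2$ and $(1-\boldsymbol\sigma_y\cdot v_a)/2$. Hence the
projector $\Pi$ on the product state $v$ of the triangle obeys
$\av{1-\Pi}\le C\ell^2g$. It follows that
\[
\av{P(v)}\le\|P_\triangle\Pi\|_\rho^2+\av{1-\Pi}
\le2\av{P_\triangle}+3\av{1-\Pi}\le C\ell^2g .
\]
Now use (\ref{classical}) and (\ref{a1}).

For (\ref{d}), let $M_a$ be the mean of $\sigma^3-z_0$ over sublattice $a$
within $\ell_0$ of $x$. Moving spins by swaps gives
\[
\av{G_\triangle}\ge\av{M_0M_1+M_1M_2+M_2M_0}-C\ell_0g^{1/2}.
\]
Write $M_a=z(m(x))-z_0+O_a$. Since $|m_a^3-z(m)|\le C\dist(m,\cM)$, Lemma 2
and (\ref{c}) give
$\|O_a\|_\rho^2\le C(\ell_0^{-2}+\ell^2g/\kappa+\kappa u)$. The Schwarz
inequality gives $\av{M_aM_{a+1}}\ge u/2-C\max_a\|O_a\|_\rho^2$. With
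$\kappa$ a small constant we obtain
\[
\av{G_\triangle}\ge u-C(\ell_0^{-2}+\ell^2g+\ell_0g^{1/2}).
\]
Finally $\epsilon\ell_0^{-2}=\delta$, $\epsilon\ell^2=K^{-8}$ and
$\epsilon\ell_0g^{1/2}=(\delta g)^{1/2}\le g/K+K\delta$. $\square$\medskip

Average (\ref{d}) over the vertices of each triangle and use (\ref{gsum}).
For every set $A$ this gives
\begin{equation}
\sum_{\triangle\cap A\ne\emptyset}\av{h_\triangle}\ge
\cE(A)-\frac CK\cE(A^L)-CK\delta|A| .\label{coercive}
\end{equation}

\subsection{Energy of a chirality wall}

Let $d(x)=\dist(m(x),\cC_+\cup\cC_-)$ and
\[
\eta(x)=\sum_{|x'-x|=1}|m(x)-m(x')|^2+\epsilon d(x)^2 .
\]
We have $d^2\le C[\dist(m,\cM)^2+(z(m)-z_0)^2]$, so Lemma 3 gives
\begin{equation}
\av{\eta(x)}\le C[g(x)+\epsilon u(x)].\label{eta}
\end{equation}
Fix a Lipschitz function $\chi:\mathbb R^9\to[-1,1]$ equal to $\pm1$ in a
neighborhood of $\cC_\pm$. Write $\chi(x)=\chi(m(x))$, and let
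$\bar\chi(x)$ be its mean over the ball of radius $w$ about $x$. The next
three inequalities hold for every configuration $s$.

If $\chi$ differs at neighbors $x,x'$, then one of $d(x)$, $d(x')$,
$|m(x)-m(x')|$ exceeds $c$. In each case
$|\chi(x)-\chi(x')|\le C\xi[\eta(x)+\eta(x')]$. Summing along translates of
paths gives
\begin{equation}
\sum_B|\chi-\bar\chi|\le Cw\xi\sum_{B^w}\eta .\label{poincare}
\end{equation}

In the same way, the mean of $|\chi(y)-\bar\chi(x)|$ over $|y-x|\le w$ is at
most $C(\xi/w)\sum_{|y-x|\le3w}\eta(y)$. The same bound holds for the mean
of $1-|\chi|\le C\xi^2\eta$. Hence
\begin{equation}
|\bar\chi(x)|\le\tfrac34\quad\Longrightarrow\quad
\sum_{|y-x|\le3w}\eta(y)\ge cw/\xi=cK^{12}.\label{wall}
\end{equation}

Finally, let $\theta=\pm1$ and let $\chi'$ be any number with
$\theta\chi'\ge0$. Then
\begin{equation}
\dist(m(x),\cC_\theta)^2\le C\big[d(x)^2+|\chi(x)-\chi'|\big],
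\label{sign}
\end{equation}
because $|\chi(x)-\chi'|\ge1$ when $m(x)$ is near $\cC_{-\theta}$.

\section{Spontaneous superflow and its lifetime}

Divide the continuous torus by a grid of lattice lines into closed
parallelogram cells, with sides between $1000L$ and $2000L$. A cell is
\emph{bad} if $|\bar\chi|\le1/2$ at one of its sites, and \emph{good}
otherwise. A good cell has a definite sign, since $\bar\chi$ changes by
$O(1/w)$ along a bond.

A \emph{contour} consists of a nonempty set $\Gamma$ of cells, with union
$\Omega$, and a sign $\theta$ that is constant on each component of the
complement of $\Omega$. Its \emph{event} $E$ is the set of configurations in
which every cell of $\Gamma$ is bad and every other cell touching $\Gamma$
is good with sign $\theta$. The event depends on at most $CL^2|\Gamma|$ of
the $s_i$. Neighboring sites outside $\Omega$ have the same $\theta$.

\subsection{Removing a contour}

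To fill a region with classical spins we must project onto $\cM$ and
$\cC_+$. Topological defects prevent a continuous projection, but a random
one costs only a logarithm.

\medskip\noindent\textbf{Lemma 4.} \emph{For $X=\cM$ or $\cC_+$ there is a
random map $\Pi_X:[-1,1]^9\to X$ such that}
\[
|\Pi_X(p)-v|\le C|p-v|\quad(v\in X),\qquad
\mathbb E|\Pi_X(p)-\Pi_X(p')|^2\le C\log K\,(|p-p'|^2+\delta).
\]
\emph{Proof.} For $\cC_+$ put $\Psi=\psi_+/(1-z_0^2)^{1/2}$. For $\cM$ put
\[
\Psi=\Big((|\psi_+|-|\psi_-|)_+\frac{\psi_+}{|\psi_+|},\
(|\psi_-|-|\psi_+|)_+\frac{\psi_-}{|\psi_-|},\ z\Big).
\]
In both cases $\Psi$ is Lipschitz. It identifies $X$, with bounded
distortion, with the unit vectors in its range. Draw $\mathbf a$ uniformly
from the unit ball of $\mathbb R^9$. Define $\Pi_X(p)=\Psi/|\Psi|$,
evaluated at $p+\dist(p,X)\mathbf a$, with any choice where $\Psi=0$. The
first claim follows from $|\Psi/|\Psi|-v|\le2|\Psi-v|$ for unit $v$.

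If $\dist(p,X)$ is small, then $|\Psi|\ge1/2$. Otherwise the shifted point
has bounded density, and $|\Psi|\le r$ confines two independent real
coordinates to intervals of length $O(r)$. For $\cM$ these are
$|\psi_+|-|\psi_-|$ and $z$. So ${\rm Prob}(|\Psi|\le r)\le Cr^2$ in both
cases. With $\lambda=|p-p'|$, the second expectation is at most
$C\,\mathbb E\min(1,\lambda^2/|\Psi|^2)\le C\lambda^2\log(2+1/\lambda)$.
This implies the second claim. $\square$\medskip

Let $\cF(\rho)={\rm Tr}\,\rho H-S(\rho)/\beta$ be the free energy, where $S$
is the von Neumann entropy and $\epsilon^{-3/2}\le\beta\le\infty$. Let
$F(s)$ be the Hamming distance from $s$ to $E$. Put $D=c_1w^2|\Gamma|$, with
$c_1$ a small constant.

\medskip\noindent\textbf{Lemma 5.} \emph{Every state $\rho$ supported on
configurations with $F\le D$ satisfies
$\cF(\rho)\ge\min\cF+cK^{12}|\Gamma|$.}

\smallskip\noindent\emph{Proof.} We construct a state of lower free energy.

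\emph{Step 1: the energy in the contour.} For each $s$ in the support,
choose a nearest $s^0\in E$, with fields $\chi^0,\bar\chi^0$. Changing one
$s_i$ changes $m$ by $O(\ell^{-2})$ at $O(\ell^2)$ sites. Thus
\begin{equation}
\sum_x|\bar\chi-\bar\chi^0|\le\sum_x|\chi-\chi^0|\le CD.\label{hamming}
\end{equation}
Each cell of $\Gamma$ has a site with $|\bar\chi^0|\le1/2$. The balls of
radius $3w$ about these sites have bounded overlap. The sum of
$|\bar\chi-\bar\chi^0|$ over these sites is therefore at most $CD/w^2$. For
small $c_1$, at least half of them have $|\bar\chi|\le3/4$. Put
$\cE_k=\cE(\Omega^{3kL})$. Equations (\ref{wall}), (\ref{eta}) and
(\ref{gsum}) give
\begin{equation}
\cE_k\ge cK^{12}|\Gamma|\qquad(k\ge1).\label{gain}
\end{equation}
Since $\cE_{101}/\cE_1\le C/\delta=CK^{48}<K^{50}$, there is $k\le100$ with
\begin{equation}
\cE_{k+1}\le K^{1/2}\cE_k.\label{doubling}
\end{equation}
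Fix this $k$. On the collar $B=\Omega^{(3k+1)L}\setminus\Omega$ we have
$\theta\bar\chi^0>0$. Use (\ref{sign}) with $\chi'=\bar\chi^0(x)$, and then
(\ref{poincare}) and (\ref{hamming}). The result is
\begin{equation}
\sum_B\av{\dist(m,\cC_\theta)^2}\le C(w\xi\cE_{k+1}+D)\le Cw\xi\cE_{k+1}.
\label{collar}
\end{equation}

\emph{Step 2: the new state.} Choose an integer $r$ uniformly in
$[3kL,(3k+1)L]$, and let $A=\Omega^r$. This union of large balls is thick at
each of its sites. Measure $s_i$ for all $i\in A$. Given the outcome, let
$\rho_\pm$ be the reduced states on $\{x\notin A:\theta(x)=\pm1\}$. Define
\begin{equation}
\tilde\rho=\mathbb E\big[\rho_+\otimes\rho_-^{\sf T}\otimes\rho_A\big].
\end{equation}
Here ${\sf T}$ is transposition in the $\sigma^3$ basis, $\rho_A$ is the
pure product state specified next, and $\mathbb E$ averages over all
outcomes and random choices. Transposition reverses $\sigma^2$. The
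corresponding reflection $\Theta$ of $\mathbb R^9$ preserves $\cM$ and
exchanges $\cC_+$ with $\cC_-$.

For $x\in A$ let $h(x)=r-\dist(x,\Omega)$ be its depth, and put
$\lambda_1=\min(1,h/\xi)$ and $\lambda_2=\min(1,h/w)$. Fix $v_*\in\cC_+$.
Where $h\le w+1$, put $p=m^A$ if $\theta=1$ and $p=\Theta m^A$ if
$\theta=-1$. With independent random maps from Lemma 4, the same at all
sites, define
\begin{equation}
p'=\Pi_{\cC_+}\big((1-\lambda_2)p+\lambda_2v_*\big),\qquad
v=\Pi_\cM\big((1-\lambda_1)p+\lambda_1p'\big).
\end{equation}
Then $v=v_*$ for $h\ge w$, and we use this value in the rest of $A$. In
$\rho_A$, spin $x$ points along $v_{a(x)}(x)$. Thus the density and
chirality relax over the length $\xi$, and the phase relaxes over the
length $w$.

\emph{Step 3: its energy.} A term of $H$ that does not meet $A$ has
connected support, on which $\theta$ is constant. It is also a symmetric
matrix. Its expectation is therefore unchanged. The terms of $\Phi$ that
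meet $A$ change by at most $2\delta|A|$ in total.

For a triangle meeting $A$, choose $x\in\triangle\cap A$. Since
$P_\triangle$ annihilates the product state $v(x)$,
\begin{equation}
P_\triangle\le\sum_{y\in\triangle}
\tfrac12\big(1-\boldsymbol\sigma_y\cdot v_{a(y)}(x)\big).\label{union}
\end{equation}

A vertex $y\in A$ contributes at most $|v(y)-v(x)|^2$. If
$\triangle\subset A$, then $G_\triangle$ contributes at most
$C\sum_{y\in\triangle}\dist(v(y),\cC_+)^2$. The first part of Lemma 4 gives
\[
|p-p'|\le C[\dist(p,\cC_+)+\lambda_2],\qquad
\dist(v,\cC_+)\le C(1-\lambda_1)|p-p'| .
\]
Let $\nabla$ denote a difference along a bond. Averaging over the two random
maps, the second part gives
\[
\mathbb E|\nabla v|^2\le C\log^2\!K\,\Big[|\nabla p|^2+w^{-2}+\delta
+|\nabla\lambda_1|^2\big(\dist(p,\cC_+)^2+\lambda_2^2\big)\Big].
\]
Here $|\nabla\lambda_1|^2\le\epsilon$, and it vanishes unless $h\le\xi+1$.
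In that layer $\epsilon\lambda_2^2\le4w^{-2}\le\delta$. By (\ref{a1}) and
(\ref{a2}), all these contributions sum to at most
\begin{equation}
C\log^2\!K\Big[\sum_{0\le h\le w+1}g
+\epsilon\sum_{0\le h\le\xi+1}\av{\dist(m,\cC_\theta)^2}\Big].\label{fill}
\end{equation}

If a vertex $y$ lies outside $A$, then $h(x)=0$, and so
$|v(x)-p(x)|\le C\dist(m^A(x),\cM)$. For a unit vector $v_a$ and any vector
$p_a$,
\[
1-\boldsymbol\sigma\cdot v_a=\tfrac12(\boldsymbol\sigma\cdot v_a-1)^2
\le(\boldsymbol\sigma\cdot p_a-1)^2+|v_a-p_a|^2 .
\]
The measurement commutes with $\boldsymbol\sigma_y$ and $m^A$, and $\Theta$
compensates for the transposition. The averaged expectation of the first
term on the right is therefore the left side of (\ref{b}) in the original
state $\rho$. For the second term use (\ref{a1}) and (\ref{c}) with
$\kappa=K^{-4}$, for which $\ell^2/\kappa=\kappa/\epsilon=w$. Also
$\epsilon\|G_\triangle\|\le Cw\delta$. The triangles crossing the cut thus
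cost in addition at most
\begin{equation}
Cw\sum_{h=0}(g+\epsilon u).\label{cut}
\end{equation}

Now average over $r$. A given site lies in the three layers of (\ref{fill})
and (\ref{cut}) with probabilities at most $Cw/L$, $C\xi/L$ and $C/L$. By
(\ref{gsum}) and (\ref{collar}), the total cost is at most
$C(w/L)\log^2\!K\,\cE_{k+1}$. The original energy of the same triangles is
bounded below by (\ref{coercive}). Using $w/L=1/K$, (\ref{doubling}) and
(\ref{gain}), we find
\begin{equation}
{\rm Tr}\,(\rho-\tilde\rho)H\ge
\Big(1-\frac{C\log^2K}{K^{1/2}}\Big)\cE_k-CK^{11}|\Gamma|
\ge cK^{12}|\Gamma|.
\end{equation}

\emph{Step 4: its entropy.} Discarding $A$ lowers the entropy by at most
$|A|\log2$, and so does conditioning on the outcome. Passing to the product
of the marginals, transposing and mixing do not lower it. Hence
$[S(\rho)-S(\tilde\rho)]/\beta\le C\delta L^2|\Gamma|=CK^{10}|\Gamma|$.
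$\square$

\subsection{Long-range order}

From now on $\rho$ is a Gibbs or ground state as in Theorem 1. It minimizes
$\cF$ and defines a probability distribution for $s$.

\medskip\noindent\textbf{Lemma 6.} \emph{Every contour satisfies
${\rm Prob}(E)\le e^{-K|\Gamma|}$.}

\smallskip\noindent\emph{Proof.} We may assume ${\rm Prob}(E)>0$. Put
$f=(e^{-F/L}-e^{-D/L})_+$ and $W=\av{f^2}$. Since $f\ge1/2$ on $E$, we have
${\rm Prob}(E)\le4W$. The states $\rho_1=f\rho f/W$ and
$\rho_2=\rho^{1/2}f^2\rho^{1/2}/W$ have the same spectrum. As $[\rho,H]=0$,
\[
\cF(\rho_1)-\cF(\rho_2)=-\av{[f,[f,H]]}/(2W).
\]
Moreover $\rho_2\le\rho/W$. Operator monotonicity of the logarithm bounds
the relative entropy:
\[
\cF(\rho_2)-\cF(\rho)=\beta^{-1}S(\rho_2\|\rho)\le\beta^{-1}\log(1/W).
\]
For a ground state this difference is zero, because $\rho_2$ is also a
ground state.

Consider a term $H_X$ of $H$, and fix $s$ outside $X$. Then $F$ varies by at
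most $|X|$, so $f$ varies by at most $(e^{|X|/L}-1)\min e^{-F/L}$. Therefore
\[
|\av{[f,[f,H_X]]}|\le\|H_X\|(e^{|X|/L}-1)^2\av{e^{-2F/L}}.
\]
Only terms meeting the $CL^2|\Gamma|$ sites on which $F$ depends contribute.
Also $e^{-F/L}\le f+e^{-D/L}$. Applying Lemma 5 to $\rho_1$ gives
\[
cK^{12}|\Gamma|\le\beta^{-1}\log(1/W)+C|\Gamma|\big(1+e^{-2D/L}/W\big).
\]
So either $W\le e^{-2D/L}$ or $W\le e^{-c\beta K^{12}|\Gamma|}$. Since
$D/L=c_1K^{27}|\Gamma|$, the claim follows. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} A \emph{cluster} is a connected
component of the union of the closed bad cells. Call it \emph{small} if it
fits in a block of half the linear size of the torus, and \emph{large}
otherwise. We use the standard fact that, for a connected compact polygonal
set in the plane, each component of the complement has connected boundary.
Touching good cells have equal signs. Hence the sign is constant along each
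such boundary, and every small cluster defines a contour whose event occurs.

Suppose two good cells lie in the exterior of every small cluster, and can
be joined by a path avoiding the large clusters. Then they have the same
sign. Indeed, follow the path, and on meeting a small cluster skip to the
last exit from it. Entry and exit lie on its exterior boundary, so the sign
never changes. A good cell touching a large cluster is exterior to all small
ones, since a large cluster cannot fit in their holes. So the union of all
large clusters, if nonempty, also defines a contour whose event occurs.

There are at most $C^k$ small clusters of $k$ cells that contain or enclose
a given cell. With $M$ cells per side, a large cluster has at least $cM$
cells. The number of unions of large clusters with $k$ cells in all is thus
at most $(M^2)^{k/(cM)}C^k\le C'^k$. Each set allows at most $2^{8k}$
choices of $\theta$. Write $\theta_x={\rm sgn}\,\bar\chi(x)$, with
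${\rm sgn}\,0=1$. Summing Lemma 6 over these contours gives
\begin{equation}
{\rm Prob}(\theta_x\ne\theta_{x'})\le Ce^{-K}\qquad\text{for all }x,x'.
\label{peierls}
\end{equation}

It remains to pass to the microscopic currents. A product state from $\cC_+$
has $\av{h_\triangle}=0$. Hence
$\av H\le\delta N+\beta^{-1}N\log2$, and (\ref{coercive}) gives
$\cE(\Lambda)\le CK\delta N$. By (\ref{sign}) and (\ref{poincare}),
\begin{equation}
\frac1N\sum_x\av{\dist(m(x),\cC_{\theta_x})^2}\le Cw\xi K\delta=CK^{-3}.
\label{close}
\end{equation}
Let $b,b'$ start at $x,x'$ with $|x-x'|>4\ell$. The remaining pairs form a
negligible fraction for large $N$. In each monomial of $j_bj_{b'}$, swap the
four spins with sites drawn from the weights defining $m(x)$ and $m(x')$.
This replaces $j_b$ by $m_a^1m_{a+1}^2-m_a^2m_{a+1}^1$ with $a=a(x)$, and
likewise for $b'$. The error is at most $C\ell[g(x)+g(x')]^{1/2}$, whose
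mean is $O(K^{-11})$. The classical expression is Lipschitz and equals
$\pm j_0$ on $\cC_\pm$. Equations (\ref{peierls}) and (\ref{close}) now give
the current bound with error $O(K^{-1})$. Swapping a single spin gives the
density bound. $\square$

\subsection{Atomic currents and their lifetime}

\noindent\emph{Proof of Theorem 2.} The lower bound on $\epsilon$ ensures
$\|\Phi\|_1\le\epsilon^{3/2}$, so Theorem 1 applies. By (\ref{dress}), the
dressing changes the filling by $O(t/U)$. We have $\cP I_b\cP=0$, and
(\ref{second}) gives
\begin{equation}
\cP[S_0,I_b]\cP=\frac1U\cP(T_bI_b+I_bT_b)\cP
=\frac iU[\cP T_b^2\cP,n_y]=2Jj_b .
\end{equation}
Put $\tilde I=Y\bar IY^\dagger$ and $O=\cP\tilde I\cP$. By (\ref{dress}),
$O$ differs from $2J(3N)^{-1}\sum_bj_b$ by at most $Ct^3/U^2$ in norm. Also
$3N\tilde I$ is a potential with $\|3N\tilde I\|_1\le Ct$. A singly occupied
site created by one of its terms can be removed only by an overlapping term.
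Therefore
\begin{equation}
\|(1-\cP)\tilde I\cP\|^2\le Ct^2/N .\label{leak}
\end{equation}
Theorem 1 now gives (\ref{size}).

For (\ref{life}), first omit $R$ from (\ref{normal}). Then $\cP$ is
conserved, and by (\ref{leak}) it suffices to evolve $O$ with $JH$. Let
$E_n$ be the eigenvalues of $H$, let $p_n$ be their Gibbs weights, and put
$E_{nm}=E_n-E_m$. Then
\begin{align*}
\av{(O(\tau)-O)^2}&=\sum_{mn}|O_{mn}|^2(p_m+p_n)[1-\cos(JE_{nm}\tau)],\\
\av{[O,[H,O]]}&=\sum_{mn}|O_{mn}|^2(p_m+p_n)E_{nm}\tanh(\beta E_{nm}/2).
\end{align*}
The first sum is at most a constant times the second, and this constant
depends only on $J\tau$ and $\beta$. The second is $O(1/N)$ by (\ref{ad}).
Without $R$, the left side of (\ref{life}) is therefore zero.

To restore $R$, we use the Lieb--Robinson bound for even fermionic operators
\cite{NSY}. For $\hat H$ and an operator $O_X$ supported on $X$ it gives
\[
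\|[O_X,I_b(\tau)]\|\le Ct\|O_X\|\min\big(1,e^{CU|\tau|-\dist(X,b)}\big).
\]
Sum this over the terms of $Y^\dagger RY$ and integrate over time. By
Duhamel's formula, the evolutions of $\bar I$ with and without $R$ differ in
norm by at most
\[
Ct\,\|Y^\dagger RY\|_1\,|\tau|(1+U|\tau|)^2,
\]
uniformly in $N$. Equations (\ref{normal}) and (\ref{dress}) give
(\ref{life}) after $c$ is decreased. $\square$

\section{Summary and discussions}

We have proved that the vortex--antivortex currents proposed in
Ref.~\cite{YF} have long-range order in a metastable state of the full
Hubbard model. They persist for an exponentially long time. The order holds
at temperatures up to $\epsilon^{3/2}J$. Since correlations decay at high
temperature, the paired system, and in particular the spin-$1/2$ triangular
XXZ antiferromagnet, has a chirality transition at a positive temperature.
Theorem 1 requires neither translation invariance nor number conservation of
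$\Phi$, so it also covers weak disorder.

The threshold $V_c$ is sharp in the second-order model. For $\epsilon<0$,
$\Phi=0$ and fixed pair number, (\ref{tri}) equals
$3\sum P_\triangle+|\epsilon|\sum(1-\sigma_x^3\sigma_y^3)$ plus a constant.
A compact droplet of pairs has energy $O(\sqrt N)$. Since
$j_b^2=2(1-\sigma^3_x\sigma^3_y)$, the mean of $\av{j_b^2}$ in any ground
state tends to zero. For equal hoppings the currents thus set in at
$V=t^2/(2U)$.

The result has three limitations. First, $\epsilon_0$ is small and we have
not optimized the exponents, so the proof reaches neither the XY nor the
Heisenberg point and gives no practical estimate of the required $U/t$.
Second, the order we prove is that of the currents. Off-diagonal long-range
order of the pair field at zero temperature is a separate question, which we
leave open. Third, we have not addressed how to prepare the cold dressed
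state.

\end{document}
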